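\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\oD}{\overline{D}}
\newcommand{\dd}{\mathrm{\,d}}

\begin{document}

\title{The Infinity-Potential in the Square as an Envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Brustad's minimax formula for the $\infty$-potential
in a punctured square, and of the regularity of this function. The formula is
differentiated as an envelope. No hodograph map has to be inverted, and no
second derivatives have to be estimated at the diagonals.
\end{abstract}

\maketitle

\section{Introduction}

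The $\infty$-potential of the square $\Omega=(0,2)^2$ is the solution of
\[\Delta_\infty u := u_x^2u_{xx} + 2u_xu_yu_{xy} + u_y^2u_{yy} = 0\]
in $\Omega\setminus\{(1,1)\}$ that vanishes on the sides and equals $1$ at the
centre. K.~K.~Brustad \cite{Bru22} found an explicit formula for it, and my
purpose is to verify that formula in a simpler way.

The equation goes back to G.~Aronsson \cite{Aro67}, who also noticed its
connection with the heat equation \cite{Aro68}. Following \cite{BDM89}, it is
understood in the viscosity sense: $\Delta_\infty\phi\geq0$ wherever a $C^2$
function $\phi$ touches $u$ from above, and $\Delta_\infty\phi\leq0$ wherever
one touches from below. By R.~Jensen's theorem \cite{Jen93}, two solutions in a
bounded domain coincide if they are continuous in the closure and agree on the
boundary. Potentials in convex rings are studied in \cite{LL19}. More recently,
Brustad \cite{Bru26} has deduced from the formula that the potential is
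$C^{1,1/3}_{\mathrm{loc}}$. K.~Xu \cite{Xu26} has proved this regularity for all
planar solutions, by a theory of inverse mean curvature flow in which the square
appears as Example 4.5. Neither of these two papers is used here.

Let $\Omega_1:=(0,1)^2$ and $D_1:=(0,1)\times(0,\pi/2)$. Throughout, $m$ runs
through the integers $2,6,10,14,\dots$. Put
\[W(r,\theta) := \frac{8}{\pi}\sum_m \frac{r^{m^2}}{(m^2-1)m}\sin(m\theta)\]
and, for $(x,y)\in\oO_1$,
\begin{equation}\label{eq:u}
u(x,y) := \min_{\theta\in[0,\pi/2]}\,\max_{r\in[0,1]}
\Big\{r(x\cos\theta + y\sin\theta) - W(r,\theta)\Big\}.
\end{equation}
Extend $u$ to $\oO$ by the reflections $u(x,y)=u(2-x,y)=u(x,2-y)$.

\begin{theorem}[Brustad]\label{thm}
The Dirichlet problem
\[\begin{cases}
\Delta_\infty u = 0\qquad &\text{in $\Omega\setminus\{(1,1)\}$},\\
u = 0 & \text{on $\partial\Omega$},\\
u = 1 &\text{at $(1,1)$}
\end{cases}\]
has exactly one viscosity solution, namely the function $u$ above. It belongs to
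$C^1(\oO\setminus\{(1,1)\})$, and it is real-analytic off the diagonals and
medians of the square.
\end{theorem}

The proof in \cite{Bru22} is built on the hodograph map $\nabla w$, where
$w(r\cos\theta,r\sin\theta)=W(r,\theta)$. Its Jacobian matrix, its range and its
discontinuous boundary values are worked out in order to show that it has a
continuous inverse. The inverse is then identified with $\nabla u$, first off the
diagonal and then on it. Finally, a second derivative of $u$ is shown to blow up
at the diagonal.

All these steps can be dropped. An extremum attained at only one point may be
differentiated as if that point stood still, and this gives $u\in C^1(\Omega_1)$
at once, diagonal included. Moreover, the expression $f$ in the braces of
\eqref{eq:u} has $f_{\theta\theta}=0$ at the minimax. Off the diagonal this
yields $\Delta_\infty u=0$ in one line. On the diagonal it leads to a zero entry
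in a matrix, which rules out test functions from below.

I keep two ideas from \cite{Bru22}. One is that the inner maximum is convex in
$\theta$ (Lemma 2.2 there). The other is the plan for the diagonal: convexity
along it, and no touching from below. Both are proved below. Apart from textbook
analysis, only Jensen's theorem and Jacobi's product formula are quoted.

\section{Proof of the Theorem}

Write $\bfx=(x,y)$ and $\bfe(\theta)=(\cos\theta,\sin\theta)$, and let $\nabla$
denote the gradient in $\bfx$. Set
\[f(\bfx,r,\theta):=r\,\bfx\cdot\bfe(\theta)-W(r,\theta),\qquad
h(\bfx,\theta):=\max_{r\in[0,1]}f(\bfx,r,\theta),\]
so that $u=\min_\theta h$ in $\oO_1$.

I begin with the series. It is real-analytic for $|r|<1$, $\theta\in\mR$, and
termwise differentiation gives the heat equation (with time $-\log r$)
\begin{equation}\label{eq:heat}
rf_r+f_{\theta\theta}=0.
\end{equation}
The series for $W$ and for
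\[S:=\frac{W_\theta}{r}=\frac8\pi\sum_m\frac{r^{m^2-1}}{m^2-1}\cos(m\theta)\]
converge uniformly in $\oD_1$. Hence $S$, $f$, $f_\theta$, $h$ and $u$ are
continuous up to the boundary. Also, $W(r,0)=0$ and
$W(r,\pi/2-\theta)=W(r,\theta)$, so that $u(x,y)=u(y,x)$.

Next,
\[rW_r-W=\frac8\pi\sum_m\frac{r^{m^2}}{m}\sin(m\theta),\]
and at $r=1$ the right-hand side is the sine series of the constant $1$ on
$(0,\pi/2)$. Dividing its coefficients by $m^2-1$ solves $g''+g=-1$,
$g(0)=g(\pi/2)=0$. This and Abel's limit theorem give
\begin{equation}\label{eq:r=1}
W(1,\theta)=\cos\theta+\sin\theta-1,\qquad
\lim_{r\nearrow1}W_r(r,\theta)=\cos\theta+\sin\theta,
\end{equation}
the first identity on $[0,\pi/2]$ and the second on $(0,\pi/2)$.

\begin{lemma}\label{lem:W}
$W_{rr}$ and $W$ are positive in $D_1$. For $0<r<1$, the function
$T:=rW_{r\theta}-W_\theta$ vanishes if and only if $\cos2\theta=0$.
\end{lemma}

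\begin{proof}
Fix $r\in(0,1)$ and put $q=r^{16}$, $s=\cos2\theta$. Then
$T=\frac8\pi\sum_m r^{m^2}\cos(m\theta)$ is the Theta function
$\frac4\pi\vartheta_2(2\theta,q)$, and Jacobi's product formula
\cite[\S21.3]{WW} reads
\[T=P(s):=\frac8\pi\, q^{1/4}s\prod_{k=1}^\infty(1-q^{2k})
\big((1-q^{2k})^2+4q^{2k}s^2\big).\]
Here $P$ is an odd entire function with non-negative Taylor coefficients and
$P'(0)>0$. Thus $P'>0$ on $\mR$, its only real zero is $s=0$, and
\[r^2W_{rr}=\frac8\pi\sum_m m\,r^{m^2}\sin(m\theta)=-T_\theta
=2\sin(2\theta)P'(s)>0\qquad\text{in $D_1$.}\]
As $W=W_r=0$ at $r=0$, it follows that $W>0$ in $D_1$.
\end{proof}

The boundary values can be read off from \eqref{eq:u}.

\begin{proposition}\label{prop:values}
If $\bfx\in\partial\Omega_1$, then $u(\bfx)=\min\{x,y\}$. If in addition $x<y$,
then $\theta=0$ is the only minimum point of $h(\bfx,\cdot)$.
\end{proposition}

\begin{proof}
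By symmetry we may assume $x\leq y$, so that $x=0$ or $y=1$. We have
$h(\bfx,0)=\max_r rx=x$. Let $\theta>0$. If $y=1$, then
\[h(\bfx,\theta)\geq f(\bfx,1,\theta)=1-(1-x)\cos\theta\geq x,\]
strictly so when $x<1$. If $x=0$, then $h(\bfx,\theta)\geq f(\bfx,0,\theta)=0$,
strictly so when $y>0$, since $f_r(\bfx,0,\theta)=y\sin\theta$.
\end{proof}

The main tool is the simplest case of the envelope theorem,
cf.\ Danskin \cite{Dan66}.

\begin{lemma}\label{lem:env}
Let $A\subseteq\mR^n$ be convex with non-empty interior, let $K$ be a compact
interval, and let $F(a,k)$ and its gradient $F_a$ in $a$ be continuous on
$A\times K$. Suppose that each $F(a,\cdot)$ has only one maximum point $k(a)$.
Then $k(\cdot)$ is continuous, and $M(a):=F(a,k(a))$ is $C^1$ in $A$ with
gradient $F_a(a,k(a))$. The same holds for minima.
\end{lemma}

\begin{proof}
As $b\to a$, every cluster point of $k(b)$ maximizes $F(a,\cdot)$. Hence
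$k(b)\to k(a)$. By the mean value theorem, both outer members of
\[F(b,k(a))-F(a,k(a))\leq M(b)-M(a)\leq F(b,k(b))-F(a,k(b))\]
are then $F_a(a,k(a))\cdot(b-a)+o(|b-a|)$.
\end{proof}

I apply this twice, first in $r$ and then in $\theta$.

\begin{proposition}\label{prop:C1}
For $\bfx\in\Omega_1$ the minimax \eqref{eq:u} is attained at a single point
$(R,\Theta)$. This point lies in $D_1$, depends continuously on $\bfx$, and
solves $f_r=f_\theta=0$. Moreover, $\Theta=\pi/4$ if and only if $x=y$. Finally,
$u\in C^1(\Omega_1)$ and
\begin{equation}\label{eq:grad}
\nabla u=R\,\bfe(\Theta).
\end{equation}
\end{proposition}

\begin{proof}
Let $0<\theta<\pi/2$. We have $f_{rr}=-W_{rr}<0$, and by \eqref{eq:r=1} the
derivative $f_r$ decreases from $x\cos\theta+y\sin\theta>0$ to
$(x-1)\cos\theta+(y-1)\sin\theta<0$. So $f(\bfx,\cdot,\theta)$ has a single
maximum point $\rho(\bfx,\theta)\in(0,1)$, the zero of $f_r$. By the implicit
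function theorem, $\rho$ and $h$ are analytic in $\Omega_1\times(0,\pi/2)$. For
$\theta=0$ and $\theta=\pi/2$ we have $f=rx$ and $f=ry$, with the single maximum
point $\rho=1$. By Lemma \ref{lem:env}, $h$ is therefore $C^1$ in
$\Omega_1\times[0,\pi/2]$, with
\begin{equation}\label{eq:dh}
\nabla h=\rho\,\bfe(\theta),\qquad h_\theta=f_\theta(\bfx,\rho,\theta).
\end{equation}
From \eqref{eq:r=1} and $W_\theta(r,\pi/4)=0$ we get
\[h_\theta(\bfx,0)=y-1<0,\qquad
h_\theta(\bfx,\tfrac\pi4)=\rho\,\frac{y-x}{\sqrt2},\qquad
h_\theta(\bfx,\tfrac\pi2)=1-x>0.\]
For $0<\theta<\pi/2$ and $r=\rho$ we have $\rho_\theta=f_{r\theta}/W_{rr}$,
while $f_{\theta\theta}=-rf_r=0$ by \eqref{eq:heat}. Thus
\begin{equation}\label{eq:convex}
h_{\theta\theta}=f_{\theta\theta}+f_{r\theta}\,\rho_\theta
=\frac{f_{r\theta}^2}{W_{rr}}\geq0.
\end{equation}
So $h_\theta(\bfx,\cdot)$ is non-decreasing, changes sign, and is analytic in
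$(0,\pi/2)$. It has therefore exactly one zero $\Theta$, which is the only
minimum point of $h(\bfx,\cdot)$, and which equals $\pi/4$ precisely when $x=y$.
Put $R:=\rho(\bfx,\Theta)$. Lemma \ref{lem:env}, now applied to
$u=\min_\theta h$, gives the continuity of $\Theta$, hence of $R$, and
\eqref{eq:grad}.
\end{proof}

The definition of $T$ can be written $rf_{r\theta}=f_\theta-T$. Consequently,
\begin{equation}\label{eq:key}
f_{\theta\theta}=0\quad\text{and}\quad f_{r\theta}=-T/R
\qquad\text{at $(\bfx,R,\Theta)$.}
\end{equation}
By Lemma \ref{lem:W} and Proposition \ref{prop:C1}, $T(R,\Theta)=0$ if and only
if $x=y$. I treat the two cases in turn.

\begin{proposition}\label{prop:off}
In $\Omega_1\cap\{x\neq y\}$, $u$ is real-analytic and $\Delta_\infty u=0$.
\end{proposition}

\begin{proof}
At its continuous solution $(R,\Theta)$, the analytic system $f_r=f_\theta=0$
has the Jacobian determinant
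$f_{rr}f_{\theta\theta}-f_{r\theta}^2=-T^2/R^2\neq0$. By the implicit function
theorem, $R$, $\Theta$ and $u=f(\bfx,R,\Theta)$ are analytic. Taking the gradient
of $f_\theta(\bfx,R,\Theta)=0$ and using \eqref{eq:key}, we find
\begin{equation}\label{eq:dR}
\nabla R=\frac{R^2}{T}\,\bfe'(\Theta).
\end{equation}
This is perpendicular to $\nabla u=R\,\bfe(\Theta)$, so
$\Delta_\infty u=\frac12\nabla u\cdot\nabla(R^2)=0$.
\end{proof}

\begin{proposition}\label{prop:diag}
Let $\bfx_0\in\Omega_1$ lie on the diagonal. No $C^2$ function touches $u$ from
below at $\bfx_0$. If $\phi\in C^2$ touches from above, then
$\Delta_\infty\phi(\bfx_0)\geq0$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ touches from below. Since $h\geq u$, the $C^2$ function
$h(\bfx,\theta)-\phi(\bfx)$ of three variables has a local minimum at
$(\bfx_0,\pi/4)$. Its Hessian matrix there is positive semidefinite, and the
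diagonal entry $h_{\theta\theta}$ is zero by \eqref{eq:convex} and
\eqref{eq:key}. The rest of that row must then vanish too. But by \eqref{eq:dh}
it is
\[\partial_\theta\nabla h=\rho_\theta\,\bfe+\rho\,\bfe',\]
which is not zero, because $\bfe$ and $\bfe'$ are orthonormal and $\rho>0$.

Now let $\phi$ touch from above. On the diagonal, $u=h(\cdot,\pi/4)$ is a maximum
of affine functions, and hence convex. So $\phi$ has a non-negative second
derivative along the diagonal at $\bfx_0$. This is the claim, since
$\nabla\phi(\bfx_0)=\nabla u(\bfx_0)=R\,\bfe(\pi/4)$ points in that direction.
\end{proof}

Thus $u$ is a viscosity solution in $\Omega_1$. It remains to follow its gradient
to the boundary. The function
\[\sigma(r):=S(r,0)=-S(r,\pi/2)=\frac8\pi\sum_m\frac{r^{m^2-1}}{m^2-1}\]
increases strictly from $\sigma(0)=0$ to $\sigma(1)=W_\theta(1,0)=1$.

\begin{proposition}\label{prop:bdry}
The gradient $\nabla u$ extends continuously to $\oO_1\setminus\{(1,1)\}$. At a
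boundary point with $x\leq y$ its value is $(\sigma^{-1}(y),0)$.
\end{proposition}

\begin{proof}
Let $\Omega_1\ni\bfx_j\to\bfx\in\partial\Omega_1\setminus\{(1,1)\}$, where by
symmetry $x\leq y$. Any cluster point $(r,\theta)\in\oD_1$ of
$(R(\bfx_j),\Theta(\bfx_j))$ satisfies
\[u(\bfx)=h(\bfx,\theta)=f(\bfx,r,\theta),\qquad
y\cos\theta-x\sin\theta=S(r,\theta),\]
the last equation being the limit of $f_\theta/R=0$. If $x<y$, then $\theta=0$ by
Proposition \ref{prop:values}, and so $\sigma(r)=y$. Otherwise $\bfx=(0,0)$, and
$W(r,\theta)=S(r,\theta)=0$. This forces $r=0$, because for $r>0$ we have $W>0$
when $0<\theta<\pi/2$, and $S=\pm\sigma(r)\neq0$ at the two end-points. In both
cases $r\,\bfe(\theta)=(\sigma^{-1}(y),0)$, and the claim follows from
\eqref{eq:grad}.
\end{proof}

At a point $(0,y)$ with $0<y<1$, we just saw that $(R,\Theta)$ tends to
$(\sigma^{-1}(y),0)$. There $f$ is still analytic and $T\neq0$. So the implicit
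function argument of Proposition \ref{prop:off} gives analyticity up to the sides
of $\Omega$ as well, corners and midpoints excepted.

Finally, the four quarters are put together. On the half-median $y=1$,
$0\leq x<1$, we have $u=x$ and $\nabla u=(1,0)$. This vector is unchanged by the
reflection in the median, and the other half-medians are alike. Hence
$u\in C^1(\oO\setminus\{(1,1)\})$. If $\phi$ touches $u$ at $(x,1)$, $0<x<1$,
then $\Delta_\infty\phi=\phi_{xx}$ at that point. As $u(\cdot,1)$ is affine
nearby, this is non-negative for touching from above and non-positive for
touching from below. So $u\in C(\oO)$ is a viscosity solution in
$\Omega\setminus\{(1,1)\}$. It has the required boundary values by Proposition
\ref{prop:values}, and by Jensen's theorem there is no other. This proves
Theorem \ref{thm}. \qed

\section{The Theta formulas recovered}

Two further identities from \cite{Bru22} follow without extra work. Recall that
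$R=|\nabla u|$, $\Theta=\arg\nabla u$ and
$T=\frac4\pi\vartheta_2(2\theta,r^{16})$. At the minimax we have
$u=f-rf_r=rW_r-W$. The last expression vanishes at $\theta=0$ and has the
$\theta$-derivative $T$, so
\[u=\frac4\pi\int_0^\Theta\vartheta_2(2\psi,R^{16})\dd\psi
\qquad\text{in $\Omega_1$.}\]
Off the diagonal, the Hessian matrix satisfies
$\mathcal{H}u\,\bfe=\nabla R=R^2T^{-1}\bfe'$ by \eqref{eq:dR}. Since it is
symmetric, its determinant in the frame $\bfe,\bfe'$ is
\[\det\mathcal{H}u=-\frac{R^4}{T^2}
=-\frac{\pi^2}{16}\,\frac{R^4}{\vartheta_2^2(2\Theta,R^{16})}.\]

\end{document}
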